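\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\def\P{{\mathcal{P}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Two clouds represent every credal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Possibility distributions, p-boxes, random sets and clouds are regarded as small subclasses of the class of credal sets. This paper determines what they can express once conjunction and marginalization are allowed. One cloud always stays within a factor two of a random set, and this factor is optimal. Two clouds express everything: each closed convex set of probability measures on a compact metric space is exactly a marginal of the conjunction of two thin clouds. Three possibility distributions have the same property, and two do not. It follows that a representation preserved by conjunction, marginalization and vacuous extension either consists of ordinary sets or approximates all credal sets.
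\end{abstract}

\maketitle

\section{Introduction}

Models of imprecise probability are usually arranged in a hierarchy. Credal sets, or equivalently Walley's coherent lower previsions~\cite{Walley}, are at the top. Random sets~\cite{Dempster}, p-boxes and possibility distributions lie far below, and they are used in the hope that computations will stay at their level.

Destercke, Dubois and Chojnacki~\cite{DDC2} placed Neumaier's clouds~\cite{Neumaier} in this hierarchy. They showed that comonotonic clouds are the generalized p-boxes of~\cite{DDC1}, hence random sets, and that other clouds may fail to be $2$-monotone. For the latter they discussed inner and outer approximations, without error bounds. They ended by asking whether these representations survive fusion, marginalization and propagation, and what these operations cost.

Other work has treated particular models. Generalized p-boxes are studied further in~\cite{DD}. Chateauneuf~\cite{Chateauneuf} described the conjunction of two belief functions, which need not be a belief function. Miranda, Troffaes and Destercke~\cite{MTD} studied when the conjunction of two possibility measures is a possibility measure. Outer approximations by belief functions are studied in~\cite{MMV}. C\^ot\'e and Wang~\cite{CW} recently examined the upper probability of all copulas, which is not $2$-alternating. It is thus known that conjunction leads out of the simple classes. The present paper determines how far it leads.

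Our main result is that a single conjunction, followed by marginalization, reaches the top of the hierarchy. In particular, every coherent lower prevision on the continuous functions on a compact metric space $Y$ has the form
\begin{equation}\label{eq:main}
\underline{E}(f)=\min\Big\{\int_S f\circ h\,d\gamma \;\Big|\; \gamma \text{ has uniform marginals},\ \gamma(S)=1\Big\},
\end{equation}
where the compact set $S\subseteq[0,1]^2$ and the Borel map $h:S\to Y$ do not depend on $f$. One source of randomness and a multivalued mapping give only $\infty$-monotone capacities~\cite{Choquet,Dempster}. Two sources, whose dependence is unknown apart from a list of impossible pairs, give all credal sets.

The closest result we know is the theorem of De Loera and Onn~\cite{DO} that every rational polytope is isomorphic to a three-way transportation polytope. Their isomorphism erases auxiliary cells that carry mass, so it is not a marginalization. Here no mass is discarded, two marginals suffice, and the convex set need be neither polyhedral nor finite-dimensional.

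Section~\ref{sec:def} recalls the models and the operations. Section~\ref{sec:one} encloses any cloud between two random sets, with an optimal factor two. Section~\ref{sec:two} proves the representation by two clouds, first on finite sets and then in general. Section~\ref{sec:poss} shows that exactly three possibility distributions are needed for the same purpose. Section~\ref{sec:cons} deals with the stability and the size of representations. The longer proofs are collected in the appendix.

\section{Clouds and operations on credal sets}\label{sec:def}

Unless otherwise stated, spaces are compact and metric, which includes finite sets. Probability measures are Borel and carry the weak topology, and $\lambda$ is Lebesgue measure on $[0,1]$. A \emph{credal set} is a non-empty closed convex set of probability measures. On a finite set, the distance between credal sets is the Hausdorff distance induced by $\max_A|P(A)-Q(A)|$. We use the standard fact that a compact subset of a product has a Borel section over its projection.

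\begin{defn}
A \emph{possibility distribution} on $X$ is an upper semicontinuous map $\pi:X\to[0,1]$ with maximum $1$. It induces
\[
\P_\pi=\{P\mid P(\pi\le\alpha)\le\alpha \text{ for all }\alpha\in[0,1]\}.
\]
A \emph{cloud} is a pair $[\delta,\pi]$ such that $\delta\le\pi$ and both $\pi$ and $1-\delta$ are possibility distributions. It induces $\P_{[\delta,\pi]}=\P_\pi\cap\P_{1-\delta}$, that is, the constraints
\[
P(\pi\le\alpha)\le\alpha,\qquad P(\delta\ge\beta)\le1-\beta\qquad(\alpha,\beta\in[0,1]).
\]
\end{defn}

We need two special cases from~\cite{DDC2}. A \emph{thin} cloud $[U,U]$ states exactly that the continuous function $U$ is uniform on $[0,1]$. If $Z$ maps a finite set onto $\{1,\dots,N\}$, the \emph{almost thin} cloud $[(Z-1)/N,Z/N]$ states exactly that $Z$ is uniform. Any finite range of $Z$ can be numbered in this way. Both kinds are comonotonic, hence generalized p-boxes and random sets.\footnote{A random set is a measurable map $\Gamma$ from $([0,1],\lambda)$ to the non-empty closed subsets of $X$. Its plausibility is $Pl(A)=\lambda\{t\mid\Gamma(t)\cap A\neq\emptyset\}$, and $\P_\Gamma$ consists of the $P$ with $P(A)\le Pl(A)$ for all closed $A$. By Artstein's theorem~\cite{Artstein}, $\P_\Gamma$ is the set of laws of the randomized selections of $\Gamma$.}

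\begin{defn}
Let $h:X\to Y$ be continuous, and let $h(P)$ be the law of $h$ under $P$. The \emph{marginal} of a credal set $\P$ on $X$ is $h(\P)=\{h(P)\mid P\in\P\}$. The \emph{vacuous extension} of a credal set $\K$ on $Y$ is $h^{-1}(\K)=\{P\mid h(P)\in\K\}$. The \emph{conjunction} of several models on the same space is the intersection of their credal sets.
\end{defn}

Marginalization in this sense includes coarsening and propagation through a function.

\section{A single cloud and random sets}\label{sec:one}

The inner approximation proposed in~\cite{DDC2} has focal sets $\{\delta<t\le\pi\}$. It can lose almost all the imprecision of the cloud.

\begin{exmp}
On $\{0,\dots,n\}$, let $\delta(0)=0$, $\pi(0)=1$, and $\delta(j)=\pi(j)=j/(n+1)$ for $j\ge1$. The approximation has the single focal set $\{0\}$. Yet the cloud contains the uniform distribution, which gives probability $n/(n+1)$ to $\{1,\dots,n\}$.
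\end{exmp}

A guarantee is obtained by first widening the cloud. For $\alpha<1$ and $\beta>0$, put
\[
L(\alpha)=\inf\{\delta(x)\mid\pi(x)>\alpha\},\qquad R(\beta)=\sup\{\pi(x)\mid\delta(x)<\beta\},
\]
and let $L(1)=1$, $R(0)=0$. Define
\begin{align*}
\varphi(\alpha)&=\alpha+\tfrac12\big(\alpha-L(\alpha)\big), & \pi^*(x)&=\inf_{\pi(x)\le\alpha\le1}\varphi(\alpha),\\
\psi(\beta)&=\beta-\tfrac12\big(R(\beta)-\beta\big), & \delta^*(x)&=\sup_{0\le\beta\le\delta(x)}\psi(\beta).
\end{align*}
Let $c(t)$ be a Borel choice of a point maximizing $\min(\pi(x)-t,\,t-\delta(x))$, and let $P_0$ be the law of $c$ under $\lambda$. Such a choice exists because this function is upper semicontinuous and its maximum is Lipschitz in $t$.

\begin{theorem}\label{thm:one}
If $\P_{[\delta,\pi]}\neq\emptyset$, then $P_0\in\P_{[\delta,\pi]}$, the sets $\Gamma(t)=\{x\mid\delta^*(x)\le t\le\pi^*(x)\}$ form a random set, and
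\[
\tfrac12P_0+\tfrac12\P_\Gamma\ \subseteq\ \P_{[\delta,\pi]}\ \subseteq\ \P_\Gamma .
\]
\end{theorem}

The proof is in the appendix. Both inclusions pass to marginals, so the guarantee survives propagation. For a continuous $f$, put $e_0=\int f\,dP_0$ and $e=\int_0^1\max_{\Gamma(t)}f\,dt$. The upper expectation of $f$ under the cloud then lies between $(e_0+e)/2$ and $e$, and both numbers can be estimated by sampling $t$.

The left-hand side is itself induced by a random set, namely the even mixture of $\{c(t)\}$ and $\Gamma(t)$. Its plausibility $Pl$ and the upper probability $\overline P$ of the cloud satisfy $Pl\le\overline P\le2\,Pl$. No other construction has a better constant.

\begin{prop}\label{prop:sharp}
For every $C<2$ there is a finite cloud with non-empty credal set such that no random set $\Gamma'$ with $\P_{\Gamma'}\subseteq\P_{[\delta,\pi]}$ has a plausibility satisfying $\overline P\le C\,Pl$ on all events. In particular, the weight $\frac12$ of $\P_\Gamma$ in Theorem~\ref{thm:one} cannot be increased, however $P_0$ and $\Gamma$ are chosen.
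\end{prop}

The clouds in question are built in the appendix.

\section{The conjunction of two clouds}\label{sec:two}

\subsection{Finite clouds}

The basic idea is to let two clouds describe the state of a system before and after a move. If the two states have the same law, the moves must balance on average.

\begin{prop}\label{prop:finite}
Let $\K$ be the convex hull of distributions $p_1,\dots,p_m$ on a finite set $Y$, all of whose masses are multiples of $1/D$. Then $\K$ is a marginal of the conjunction of two almost thin clouds on a set with $mD^m$ elements.
\end{prop}

\begin{proof}
Write $\Z_D$ for the integers modulo $D$, and choose $w_j:\Z_D\to Y$ mapping the uniform law to $p_j$. On $X=\{1,\dots,m\}\times\Z_D^m$ put
\[
Z(i,z)=z,\qquad Z'(i,z)=z+e_i,\qquad h(i,z)=w_i(z_i),
\]
where $e_i$ is the $i$th unit vector. Suppose that $Z$ and $Z'$ are uniform under $P$. Their $j$th coordinates agree outside $\{i=j\}$, so $P(Z_j=r)=P(Z'_j=r)$ reduces to
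\[
P(i=j,\ z_j=r)=P(i=j,\ z_j=r-1).
\]
Hence $z_j$ is uniform given $i=j$, and $h(P)=\sum_jP(i=j)\,p_j\in\K$. Conversely, every such mixture is obtained by taking $z$ uniform and independent of $i$.
\end{proof}

\begin{exmp}\label{ex:segment}
Let $\K_0$ be the set of distributions on $\{-1,0,1\}$ with $p(1)=p(-1)$. It is not determined by its lower probability, since $(\frac12,\frac12,0)$ satisfies all its bounds on events. Yet the construction, with $m=D=2$, represents it by two generalized p-boxes on eight points.
\end{exmp}

\subsection{Continuous thin clouds}

The preceding construction uses one coordinate for each extreme point, and a general credal set has uncountably many. We use instead one real coordinate for each of countably many test functions. The difficulty is that the law of the state must be fixed in advance, and must be stationary for all members of the credal set.

\begin{lem}\label{lem:common}
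There is a positive probability density $g$ on $\R$ whose product measure $\mu=g^{\otimes\N}$ has the following property. Let $p$ be a probability measure on $Y$, and let $v=(v_j)_{j\ge1}$ be continuous functions on $Y$ with
\[
\int v_j\,dp=0\ \text{ for all } j,\qquad \sum_j\max|v_j|\le\tfrac14 .
\]
Then there is a random pair $(Z,\eta)$ such that $\eta$ has law $p$, and both $Z$ and $Z+v(\eta)$ have law $\mu$.
\end{lem}

Every centred real law is the law of a difference of two identically distributed variables~\cite{MMWW,Whitmeyer}, but in those results the common law depends on the given one. Liu, Sah and Sawhney~\cite{LSS} preserve a fixed Gaussian law using steps $0,\pm v$. Lemma~\ref{lem:common} provides one law for all small centred steps, in infinitely many dimensions. Its proof, in the appendix, applies the operator of the Euler--Maclaurin formula to a density that dominates all its derivatives.

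\begin{theorem}\label{thm:two}
Let $\K$ be any credal set on a compact metric space $Y$.
\begin{enumerate}[(i)]
\item There is a compact set $X\subseteq[0,1]^2\times Y$ whose coordinate maps $U,U',\eta$ satisfy
\[
\K=\eta\big(\P_{[U,U]}\cap\P_{[U',U']}\big).
\]
\item There are a compact set $S\subseteq[0,1]^2$ and a Borel map $h:S\to Y$ such that $\K$ is the set of laws of $h(U,U')$, over all pairs of uniform variables with $(U,U')\in S$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose continuous functions $f_j:Y\to[0,1]$, $j\ge1$, spanning a dense subspace of $C(Y)$. For $p\in\K$ put
\[
v^p_j(y)=2^{-j-2}\Big(f_j(y)-\int f_j\,dp\Big).
\]
Let $H=[-\infty,\infty]^{\N}$. Adding a real sequence to a point of $H$ is a jointly continuous operation.

There is a continuous $\kappa:[0,1]\to H$ with $\kappa(\lambda)=\mu$. Indeed, Hilbert's curve $(a,b):[0,1]\to[0,1]^2$ is continuous and measure-preserving. So $a,\ a\circ b,\ a\circ b\circ b,\dots$ are independent and uniform, and it suffices to compose each with the quantile function of $g$. The set
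\[
\widetilde X=\{(t,t',y,p)\in[0,1]^2\times Y\times\K\mid\kappa(t')=\kappa(t)+v^p(y)\}
\]
is compact. Let $X$ be its projection on $[0,1]^2\times Y$.

Let $p\in\K$, and take $(Z,\eta)$ from Lemma~\ref{lem:common} with $v=v^p$. Draw $U$ from the conditional law of $\lambda$ given $\kappa=Z$, and $U'$ from its conditional law given $\kappa=Z+v^p(\eta)$. Both are uniform, $(U,U',\eta)\in X$ almost surely, and $\eta$ has law $p$. This proves one inclusion. It also shows that the first two coordinates map the compact set $X$ onto $[0,1]$, so they do define thin clouds.

Conversely, let $(U,U',\eta)$ be a random point of $X$ with $U$ and $U'$ uniform. A Borel section of $\widetilde X$ over $X$ gives a random element $\rho$ of $\K$ such that $Z=\kappa(U)$ and $Z'=\kappa(U')$ satisfy $Z'=Z+v^\rho(\eta)$. Both have law $\mu$, so their coordinates are almost surely finite. With $\tau_r(s)=\max(-r,\min(s,r))$ we have
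\[
\E\big[\tau_r(Z'_j)-\tau_r(Z_j)\big]=0,
\]
and the integrand is bounded by $|Z'_j-Z_j|\le1$. Letting $r\to\infty$ gives $\E\,v_j^\rho(\eta)=0$, that is, $\E f_j(\eta)=\E\int f_j\,d\rho$ for all $j$. The law of $\eta$ is therefore the barycentre of $\rho$, which belongs to the compact convex set $\K$. This proves (i).

For (ii), apply the construction to $Y\times\{0,1\}$ and to the products of the members of $\K$ with a fair coin. None of these is a unit mass. Let $S$ be the projection of $X$ on the square. If $\kappa(t)$ has finite coordinates, then $(t,t')\in S$ determines $v^p(y)$. It thus determines the difference between the unit mass at $y$ and $p$, and $y$ is the only point where this signed measure has positive mass. Hence, whenever $U$ is uniform, $\eta$ coincides almost surely with a fixed Borel section of $X$ evaluated at $(U,U')$. Take for $h$ the $Y$-component of this section.
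\end{proof}

Formula~\eqref{eq:main} follows by taking lower envelopes. The theorem extends to any Polish space $Y$, such as $\R^d$, with $X$ closed and $S$ Borel. To see this, embed $Y$ in a compact metric space and apply the theorem to the closure of $\K$. The members of this closure carried by $Y$ are those of $\K$, so it suffices to keep the points that $\eta$, respectively $h$, maps into $Y$.

\section{Conjunctions of possibility distributions}\label{sec:poss}

Two clouds amount to four possibility distributions. One of them can be saved by two classical devices. A bit can be split into two signs, each of which is fair. Moreover, as in joint mixability~\cite{WW}, a constant sum can force one-sided bounds on marginals to be equalities.

\begin{theorem}\label{thm:three}
Every credal set $\K$ on a compact metric space is a marginal of the conjunction of three possibility distributions. If $\K$ is as in Proposition~\ref{prop:finite}, they can be defined on a finite set.
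\end{theorem}

\begin{proof}
In Theorem~\ref{thm:two}(i), replace the first two coordinates by their binary expansions $\omega,\omega'$. In Proposition~\ref{prop:finite}, encode $Z$ and $Z'$ by binary words $\omega,\omega'$ of a fixed length. In both cases we obtain a compact space $X_1$ and a law $\nu$ such that $\K$ is a marginal of the set of measures on $X_1$ under which $\omega$ and $\omega'$ have law $\nu$. Call these measures admissible.

Form $X_2$ by adjoining to $X_1$ two sequences of signs $\sigma,\sigma'$, of the same length as $\omega$. Put $\tau_k=(-1)^{\omega_k}\sigma_k$ and $\tau'_k=(-1)^{\omega'_k}\sigma'_k$. For sequences $a,b$ with entries in $\{-2,\dots,2\}$, let
\[
\Phi(a,b)=\sum_{k\ge1}\big(7^{1-2k}a_k+7^{-2k}b_k\big).
\]
This map is continuous, and it is injective because $4\sum_{k\ge1}7^{-k}<1$. Define
\[
T_1=\Phi(-\sigma-\tau,\sigma'),\qquad T_2=\Phi(\sigma,-\sigma'-\tau'),\qquad T_3=\Phi(\tau,\tau').
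\]
Then $T_1+T_2+T_3=0$. Also $T_1$ determines $\omega$, since $\omega_k=1$ exactly when $\sigma_k+\tau_k=0$. Likewise $T_2$ determines $\omega'$.

Extend an admissible measure to $X_2$ by independent fair signs. Each $T_i$ is then centred, and its distribution function $G_i$ does not depend on the admissible measure. Indeed, $T_1$ does not involve $\omega'$, $T_2$ does not involve $\omega$, and $(\tau,\tau')$ consists of independent fair signs whatever $(\omega,\omega')$ is. The functions $\pi_i=G_i\circ T_i$ are possibility distributions, and all these extensions belong to $\bigcap_i\P_{\pi_i}$.

Conversely, let $Q\in\bigcap_i\P_{\pi_i}$. Then $Q(T_i\le t)\le Q(\pi_i\le G_i(t))\le G_i(t)$, so
\[
\E_Q T_i=\int\big(G_i(t)-Q(T_i\le t)\big)\,dt\ \ge\ 0 .
\]
These three numbers add up to zero. Hence each $T_i$ has distribution function $G_i$ under $Q$. It follows that $\omega$ and $\omega'$ have law $\nu$, so the marginal of $Q$ on $X_1$ is admissible.
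\end{proof}

The number three cannot be lowered, even if approximation is allowed and the auxiliary space is arbitrarily large.

\begin{prop}\label{prop:nottwo}
Every marginal of a non-empty conjunction of two possibility distributions is at distance at least $1/14$ from the credal set $\K_0$ of Example~\ref{ex:segment}.
\end{prop}

The proof is in the appendix. In particular, one cloud is not enough in Theorem~\ref{thm:two}.

\section{Consequences for practical representations}\label{sec:cons}

Both results of this section are proved in the appendix.

\subsection{Stability}

Call a family of credal sets on finite sets \emph{stable} if it contains the marginals, the non-empty vacuous extensions and the non-empty conjunctions of its members. The \emph{ordinary sets}, meaning the credal sets $\{P\mid P(A)=1\}$, form a stable family.

\begin{cor}\label{cor:stable}
If a stable family has a member that is not an ordinary set, then every credal set on a finite set is a limit of members of the family.
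\end{cor}

For these three operations, this answers the preservation question of~\cite{DDC2} for all representations at once: no closed stable class lies strictly between ordinary sets and general credal sets.

\subsection{Size}

The auxiliary set of Proposition~\ref{prop:finite} is exponentially large in $m$. This is unavoidable with two clouds, but not with a larger fixed number of them. Let $\C_m$ be the set of distributions on $\{1,\dots,m\}\times\{-1,1\}$ with $p(i,1)=p(i,-1)$ for all $i$. Proposition~\ref{prop:finite} represents it by two random sets with $2^m$ focal sets each.

\begin{prop}\label{prop:size}
\begin{enumerate}[(i)]
\item If a marginal of the conjunction of two random sets on a finite set is within distance $1/20$ of $\C_m$, then together they have at least $e^{m/8}$ focal sets.
\item Every $\K$ as in Proposition~\ref{prop:finite} is a marginal of the conjunction of $24$ almost thin clouds on a set with $\exp\big((mD)^{o(1)}\big)$ elements, as $mD\to\infty$.
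\end{enumerate}
\end{prop}

The arguments come from the theory of locally decodable codes, with clouds in the role of queries. Part (i) adapts the matrix proof of the two-query lower bound~\cite{KW,BRW}, and part (ii) adapts matching vector codes~\cite{Efremenko}.

\section{Conclusion}

Once marginals are allowed, the hierarchy of~\cite{DDC2} takes the following form.

\begin{center}
\begin{tabular}{ll}
Model & Its marginals\\ \hline
One cloud & within a factor two of random sets\\
Two possibility distributions & not dense among credal sets\\
Three possibility distributions & all credal sets\\
Two thin clouds & all credal sets\\ \hline
\end{tabular}
\end{center}

A non-comonotonic cloud can thus be handled by sampling, with a controlled loss. After a conjunction, on the other hand, the marginals have no special structure left, and only the size of the representation limits what it can express. It remains to find the best size for each fixed number of clouds above two, and to see how these sizes change when conditioning is also allowed.

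\section*{Appendix}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:one}}]
Fix $P\in\P_{[\delta,\pi]}$. If no point has both $\pi>\alpha$ and $\delta<\beta$, then
\begin{equation}\label{eq:cover}
P(\pi\le\alpha,\ \delta\ge\beta)=P(\pi\le\alpha)+P(\delta\ge\beta)-1\le\alpha-\beta .
\end{equation}
This applies to the pairs $(\alpha,L(\alpha))$ and $(R(\beta),\beta)$. Hence $L(\alpha)\le\alpha$ and $R(\beta)\ge\beta$. As $\varphi(1)=1$ and $\psi(0)=0$, we get $0\le\delta^*\le\delta\le\pi\le\pi^*\le1$. The function $L$ is right-continuous, so $a\mapsto\inf_{\alpha\ge a}\varphi(\alpha)$ is non-decreasing and right-continuous. Thus $\pi^*$ is upper semicontinuous. Symmetrically, $\delta^*$ is lower semicontinuous, and $\Gamma$ has a compact graph.

\emph{Outer inclusion.} We claim that
\begin{equation}\label{eq:key}
P(\pi\le\alpha,\ \delta\ge\beta)\le\varphi(\alpha)-\psi(\beta)\qquad\text{whenever }\beta\le\alpha .
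\end{equation}
This is clear when \eqref{eq:cover} applies to $(\alpha,\beta)$. Otherwise $L(\alpha)<\beta$ and $R(\beta)>\alpha$. The event is then contained in both $\{\pi\le\alpha,\delta\ge L(\alpha)\}$ and $\{\pi\le R(\beta),\delta\ge\beta\}$. By \eqref{eq:cover}, its probability is at most the average of $\alpha-L(\alpha)$ and $R(\beta)-\beta$. Adding $\alpha-\beta\ge0$ gives \eqref{eq:key}.

Next, let $s\le t$ and $B=\{s\le\delta^*,\ \pi^*\le t\}$. For $x,x'\in B$, consider the event $\{\pi\le\pi(x),\ \delta\ge\delta(x')\}$. If it is non-empty, then $\delta(x')\le\pi(x)$, because $\delta\le\pi$. So \eqref{eq:key} applies to all $\alpha\ge\pi(x)$ and $\beta\le\delta(x')$, and the event has probability at most $\pi^*(x)-\delta^*(x')\le t-s$. A non-empty $B$ is covered by an increasing sequence of such events. Hence
\begin{equation}\label{eq:hall}
P(s\le\delta^*,\ \pi^*\le t)\le t-s .
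\end{equation}

For a closed $A\subseteq X$, the set
\[
J=\{t\mid\Gamma(t)\cap A\ne\emptyset\}=\bigcup_{x\in A}[\delta^*(x),\pi^*(x)]
\]
is compact. Let $O\supseteq J$ be open in $[0,1]$. Each interval of the union lies in one component of $O$. Summing \eqref{eq:hall} over the components gives $P(A)\le\lambda(O)$, and so $P(A)\le\lambda(J)$. For $A=X$ this forces $J=[0,1]$, so no $\Gamma(t)$ is empty. We have shown that $P\in\P_\Gamma$.

\emph{Inner inclusion.} Let $\alpha<1$ and $t>(\alpha+L(\alpha))/2$. Some $x$ has $\pi(x)>\alpha$ and $\delta(x)<2t-\alpha$, so that $\min(\pi(x)-t,t-\delta(x))>\alpha-t$. By the choice of $c(t)$, we get $\pi(c(t))>\alpha$. With the symmetric argument, this gives
\[
P_0(\pi\le\alpha)\le\frac{\alpha+L(\alpha)}2,\qquad P_0(\delta\ge\beta)\le1-\frac{\beta+R(\beta)}2 .
\]
In particular $P_0\in\P_{[\delta,\pi]}$. Now let $Q\in\P_\Gamma$. The set $\Gamma(t)$ meets $\{\pi\le\alpha\}$ only if $t\le\varphi(\alpha)$, and meets $\{\delta\ge\beta\}$ only if $t\ge\psi(\beta)$. By inner regularity,
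\[
Q(\pi\le\alpha)\le\frac{3\alpha-L(\alpha)}2,\qquad Q(\delta\ge\beta)\le1-\frac{3\beta-R(\beta)}2 .
\]
Averaging the last two displays shows that $(P_0+Q)/2\in\P_{[\delta,\pi]}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sharp}}]
Let $k\ge3$ and $n=k^2$. The space consists of points $a_1,\dots,a_n$ and $b_0,\dots,b_{n-k-1}$. The pair $(n\delta,n\pi)$ equals $(j-1,j)$ at $a_j$ and $(l,l+k+1)$ at $b_l$. The uniform law on $A=\{a_1,\dots,a_n\}$ belongs to the cloud, so $\overline P(A)=1$.

Let $k\le j\le n-k+1$. Remove from this law the mass of the $2k-1$ points $a_i$ with $|i-j|<k$. Put mass $k/n$ on $a_j$ and $1/n$ on each of $b_{j-k},\dots,b_{j-2}$. In the law of $n\pi$, this raises the values $j-k+1,\dots,j$ to $j$. In the law of $n\delta$, it lowers the values $j-1,\dots,j+k-2$ to $j-1$. Nothing else changes in either law. The new distribution thus belongs to the cloud, and $\overline P(\{a_j\})\ge k/n$.

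Let $F$ be the random focal set of an inner approximation. Selecting from $F$ a point with least $\pi$, or with greatest $\delta$, gives a law in the cloud. Therefore $\E\min_F\pi\ge\frac12\ge\E\max_F\delta$. With $r=|F\cap A|$, we have
\[
n\big(\min_F\pi-\max_F\delta\big)\le2-r+k\one_{\{r=0\}},
\]
as is seen from the first and last points of $F\cap A$ if $r\ge1$, and from any point of $F$ if $r=0$. Taking expectations,
\[
\sum_jPl(\{a_j\})+k\,Pl(A)\le k+2 .
\]
The same expression with $\overline P$ in place of $Pl$ is at least $(n-2k)k/n+k=2k-2$. So $\overline P\le C\,Pl$ implies $C\ge(2k-2)/(k+2)$, which tends to $2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:common}}]
\emph{The density.} Let
\[
g_0(s)=\frac12\int_{-1}^1(1-|\xi|)^2e^{is\xi}\,d\xi=\frac{2(s-\sin s)}{s^3}.
\]
This function is continuous and positive, and $s^2g_0(s)\to2$ as $|s|\to\infty$. So it is integrable and bounded below by a positive multiple of $(1+s^2)^{-1}$. For $k\ge1$, the function $\xi^k(1-|\xi|)_+^2$ is $C^1$ and piecewise $C^2$, with second derivative bounded by $(k+1)(k+2)$. Differentiating under the integral and integrating twice by parts gives
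\[
|g_0^{(k)}(s)|\le\min\Big(1,\frac{(k+1)(k+2)}{s^2}\Big)\le C^kg_0(s)
\]
for a constant $C$ independent of $k$ and $s$. The probability density $g$ proportional to $g_0(s/C)$ then satisfies $|g^{(k)}|\le g$ for all $k$.

\emph{Finitely many coordinates.} Fix $n$, let $G(z)=g(z_1)\cdots g(z_n)$, and keep only the first $n$ coordinates of $v$. Let $\mathcal B$ be the Banach space of smooth functions $u:\R^n\to\R$ with
\[
\|u\|=\sup_{\mathbf k}\ \sup_z\frac{|\partial^{\mathbf k}u(z)|}{G(z)}<\infty,
\]
where $\mathbf k$ ranges over all multi-indices, including zero. Then $\|G\|=1$, and each $\partial_j$ is an operator of norm at most $1$ on $\mathcal B$. The operators $D_y=\sum_{j\le n}v_j(y)\partial_j$ depend continuously on $y$, and
\[
\|D_y\|\le\tfrac14,\qquad\int D_y\,dp(y)=0 .
\]
Since $G$ is bounded, Taylor's formula gives $e^{-tD_y}u=u(\cdot-tv(y))$. Put
\[
A_y=\int_0^1e^{-tD_y}\,dt,\qquad\text{so that}\qquad I-e^{-D_y}=D_yA_y .
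\]
We have $\|A_y-I\|\le\sum_{k\ge1}4^{-k}/(k+1)!\le\frac16$. So $A_y$ is invertible and $\|A_y^{-1}-I\|\le\frac15$. Hence $M=\int A_y^{-1}\,dp(y)$ is invertible, with $\|M^{-1}-I\|\le\frac14$. Define
\[
u_y=A_y^{-1}M^{-1}G .
\]
Then $\|u_y-G\|\le\frac15+\frac14+\frac1{20}=\frac12$, so $u_y\ge G/2>0$. The integral over $\R^n$ is a bounded functional on $\mathcal B$ that is invariant under translations. It is therefore invariant under $A_y$, $A_y^{-1}$, $M$ and $M^{-1}$. Thus each $u_y$ is a probability density. Finally,
\[
\int u_y\,dp(y)=G,\qquad
\int(I-e^{-D_y})u_y\,dp(y)=\Big(\int D_y\,dp(y)\Big)M^{-1}G=0 .
\]
Draw $\eta$ from $p$, and then $Z$ from the density $u_\eta$. These two identities say that $Z$ and $Z+v(\eta)$ both have density $G$.

\emph{All coordinates.} Complete this $Z$ by independent coordinates with density $g$. For each $n$ we obtain a law on the compact space $[-\infty,\infty]^\N\times Y$, with marginals $\mu$ and $p$, under which the first $n$ coordinates of $Z+v(\eta)$ have law $g^{\otimes n}$. The map $(z,y)\mapsto z+v(y)$ is continuous, so any weak limit point of these laws has the required properties.
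\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:nottwo}}]
Let $\P=\P_{\pi_1}\cap\P_{\pi_2}$ and $h:X\to\{-1,0,1\}$, and let $\varepsilon$ be the distance from $h(\P)$ to $\K_0$. Then $|\E_Ph|\le2\varepsilon$ on $\P$, and $h(\P)$ has diameter at least $1-2\varepsilon$.

Assume first that $X$ is finite. Call two laws \emph{linked} if they have a coupling $(\xi,\xi')$ such that every rule choosing one of $\xi,\xi'$ yields a law in $\P$. Choosing the larger and then the smaller value of $h$ gives $\E|h(\xi)-h(\xi')|\le4\varepsilon$. So the marginals of linked laws are within $4\varepsilon$ of each other.

For each $x$, choose a point $x^*$ that is Pareto-maximal for $(\pi_1,\pi_2)$ and has $\pi_i(x^*)\ge\pi_i(x)$ for $i=1,2$. Every $P\in\P$ is linked to its image $P^*$ under this map. List the Pareto-maximal points so that $\pi_1$ is non-decreasing; then $\pi_2$ is non-increasing. For $0<t<1$, let $\xi(t)$ be the $t$-quantile of $P^*$ in this list. The points up to $\xi(t)$ have mass at least $t$, and those from $\xi(t)$ onwards have mass at least $1-t$. Since $P^*\in\P$,
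\[
\pi_1(\xi(t))\ge t,\qquad\pi_2(\xi(t))\ge1-t .
\]
Any random point satisfying these inequalities for a uniform $t$ has its law in $\P$. So the quantile coupling links $P^*$ and $Q^*$ for all $P,Q\in\P$. The chain $P,P^*,Q^*,Q$ now gives $1-2\varepsilon\le12\varepsilon$, as required.

For general $X$, round $\pi_1,\pi_2$ up to multiples of $1/n$, and keep one point for each value of the resulting triple $(\pi_1,\pi_2,h)$. This finite model has a marginal $\K_n\supseteq h(\P)$. Its measures, viewed on $X$, satisfy $P(\pi_i\le\alpha)\le\alpha+1/n$. As the sets $\{\pi_i<\alpha\}$ are open, every weak limit of such measures belongs to $\P$. Hence $\K_n\to h(\P)$, and the bound passes to the limit.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:stable}}]
It suffices to find, on each set with $N$ elements, members $\mathcal U_n$ of the family that contain the uniform law and converge to it. Indeed, with the notation of Proposition~\ref{prop:finite}, the members $h\big(Z^{-1}(\mathcal U_n)\cap Z'^{-1}(\mathcal U_n)\big)$ then contain $\K$ and converge to it by compactness. The sets $\K$ of that proposition are dense among credal sets.

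A credal set whose singletons all have upper probability $0$ or $1$ is an ordinary set. So the family contains a binary model $l\le P(\{1\})\le u$ with $0<u<1$. By stability, imposing these bounds on any non-empty list of events of a finite set gives a member, provided they are consistent. Let $n$ be a large multiple of $N$, and split $\{1,\dots,n\}$ into $N$ equal blocks.

If $l<u$, impose the bounds on all subsets of size $k=\lfloor un\rfloor$. The uniform law satisfies them. For a block $B$ and $\theta=\frac12\min(u,1-u)$, the function $k/n+\theta(\one_B-1/N)$ has values in $[0,1]$ and sum $k$. It is thus a convex combination of indicators of sets of size $k$, and its expectation is at most $u$. Hence $P(B)\le1/N+1/(\theta n)$ for every block, and we take for $\mathcal U_n$ the marginal on the blocks.

If $l=u$, adjoin to $x\in\{1,\dots,n\}$ bits $b_j,b'_j$, for $j<n$, subject to $b_j-b'_j=\one_{\{x=j\}}-\one_{\{x=j+1\}}$. Require every bit to equal $1$ with probability $u$. This forces $x$ to be uniform. It is consistent: take $x$ uniform and, when $x\notin\{j,j+1\}$, let $b_j=b'_j$ equal $1$ with probability $(un-1)/(n-2)$. The marginal on the blocks is exactly the uniform law.
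\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:size}}]
(i) Let $\varepsilon=1/20$ and write $h(x)=(\iota(x),\sigma(x))$. Let the focal sets be $A_a$ and $B_b$, with positive masses $q_a$ and $q'_b$, and let $N$ be their total number. The conjunction consists of the laws of $x$ under the distributions $\gamma$ on triples $(a,b,x)$, with $x\in A_a\cap B_b$, whose first two marginals are $q$ and $q'$.

For $s\in\{-1,1\}^m$, put $f_s(x)=\sigma(x)s_{\iota(x)}$. Then $|\E_\gamma f_s|\le2\varepsilon$ for every such $\gamma$. By linear programming duality there are numbers $u_a,v_b$, depending on $s$, with $u_a+v_b\ge f_s(x)$ on all triples and $\sum q_au_a+\sum q'_bv_b\le2\varepsilon$. Hence $\E_\gamma|u_a+v_b-f_s(x)|\le4\varepsilon$ for every $\gamma$.

For each $j$, fix $\gamma_j$ with $\gamma_j(\iota=j)\ge1-\varepsilon$, independently of $s$. Since the sine is $1$-Lipschitz,
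\[
s_j\,\E_{\gamma_j}\big[\sigma(x)\sin(u_a+v_b)\big]\ge(1-2\varepsilon)\sin1-4\varepsilon>\tfrac12 .
\]
Define matrices $M_j(a,b)=(q_aq'_b)^{-1/2}\sum_x\sigma(x)\gamma_j(a,b,x)$. They have operator norm at most $1$ by the Cauchy--Schwarz inequality. The left-hand side above is the imaginary part of the bilinear form of $s_jM_j$ at the unit vectors $(\sqrt{q_a}\,e^{iu_a})_a$ and $(\sqrt{q'_b}\,e^{iv_b})_b$. Summing over $j$ gives $\|\sum_js_jM_j\|\ge m/2$ for every $s$.

For independent fair signs, and $m$ matrices of norm at most $1$ whose two dimensions add up to $N$, one has $\E\|\sum_js_jM_j\|\le\sqrt{2m\log N}$ \cite[Theorem~4.1.1]{Tropp}. Therefore $\log N\ge m/8$.

(ii) We first represent $\C_m$ by twelve clouds. By Grolmusz's theorem~\cite{Grolmusz}, there are vectors $u_j,v_j\in\Z_6^n$, for $j\le m$, with $n=m^{o(1)}$, such that $u_j\cdot v_i=0$ if and only if $i=j$. Append a coordinate equal to $1$ in each $u_j$ and to $0$ in each $v_j$. Then $u_j\cdot w$ is uniform when $w$ is. List the values of two functions on $\Z_6$ as
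\[
c=(2,1,-1,-2,-1,1),\qquad d=(0,3,3,0,-3,-3).
\]
If $\rho$ is the transposition of $1$ and $4$, then $c(r)+d(\rho(r))=2(-1)^r$. Both functions are linear combinations of $\zeta^r$ and $\zeta^{-r}$, where $\zeta$ is a primitive sixth root of unity. So, for $f\in\{c,d\}$,
\begin{equation}\label{eq:mv}
\frac16\sum_{t\in\Z_6}f\big(u_j\cdot(w+tv_i)\big)=\one_{\{i=j\}}\,f(u_j\cdot w).
\end{equation}

Let $X=\{(i,w,w')\mid u_i\cdot w'=\rho(u_i\cdot w)\}$, which has $\exp(m^{o(1)})$ elements, and let $h(i,w,w')=(i,(-1)^{u_i\cdot w})$. Require the twelve variables $w+tv_i$ and $w'+tv_i$, for $t\in\Z_6$, to be uniform. Take expectations in \eqref{eq:mv} for $(c,w)$ and for $(d,w')$, and add. This gives $\E[\one_{\{i=j\}}(-1)^{u_i\cdot w}]=0$ for all $j$, so the law of $h$ is in $\C_m$. Conversely, draw $i$ from any law, $w$ uniformly and independently, and $w'$ uniformly subject to the constraint. Given $i$, both $w$ and $w'$ are uniform. So all requirements hold, and every member of $\C_m$ is obtained.

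Now let $\K$ be as in Proposition~\ref{prop:finite}. Doubling $D$ if necessary, assume that it is even. Then $\K$ is a marginal of the set of laws on $\{1,\dots,m\}\times\Z_D$ with $p(i,r)=p(i,r+1)$ for all $i,r$. Separating even and odd $r$, this set is the intersection of two copies of $\C_{mD/2}$. Represent them as above, by maps $h_1,h_2$. On $\{(x_1,x_2)\mid h_1(x_1)=h_2(x_2)\}$, impose all $24$ requirements. The resulting marginal is the intersection, because two laws with the same image can be coupled so that $h_1(x_1)=h_2(x_2)$.
\end{proof}

\end{document}
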